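\documentclass[prx,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\nc}{\nleftrightarrow}

\begin{document}

\title{Monte Carlo Renormalization Group without Long-Range Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real-space renormalization group (RG) transformation normally generates couplings of
every range. Learned weight factors make these couplings smaller but do not remove them.
Here we prove that they can be removed exactly. For the two-dimensional Ising model at or
above the critical temperature, and for every large block size $L$, we construct local
weight factors that obey the trace condition and give a renormalized Hamiltonian with
single-plaquette interactions only. The block spin indexes a codebook of sampled
configurations. It takes countably many values, but its entropy and its interactions are
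bounded independently of $L$. The transformation has an exact local inverse and loses no
real-space mutual information. A subsequential limit $L\to\infty$ is a plaquette model with
positive weights whose transfer spectrum is exactly that of the Ising conformal field
theory. Keeping $m$ states per block costs an error $e^{-c(\ln m)^2}$, and this rate is
optimal. In three dimensions the construction is again exact, with entropy at most
$L^{3/2+o(1)}$ per block.
\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) accounts for universality by replacing a lattice model with
a coarser one that has the same long-distance behavior~\cite{kadanoff,wilson}. In real
space the replacement is specified by weight factors, the probabilities of the block spins
given the original spins. The resulting Hamiltonian usually contains couplings of all
ranges, and at low temperature it may not exist at all~\cite{vefs}. Haller and Kennedy
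prove that it does exist near the planar Ising critical point after one step of two
particular transformations~\cite{haller}. Swendsen tunes the weight factors to shorten the
couplings~\cite{swendsen}. Hasenfratz and Niedermayer construct perfect actions, which are
free of lattice artifacts but must be truncated in practice~\cite{perfect}.

Machine learning offers a systematic way to search among weight factors. Koch-Janusz and
Ringel maximize the real-space mutual information (RSMI) between a block spin and its
environment~\cite{rsmi}. Lenggenhager \textit{et al.} prove that a transformation
retaining all of this information does not increase the range of the interactions, and
they note that such a transformation need not exist for a prescribed type of block
spin~\cite{lengg}. Chung and Kao take the weight factor to be the conditional distribution
of a restricted Boltzmann machine (RBM) and minimize a Kullback-Leibler (KL)
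divergence~\cite{ck}. They observe suppressed long-range couplings and accurate thermal
exponents, and they find that the RSMI saturates on a $4\times4$ lattice. Recent work
optimizes the blocking further and inverts it numerically~\cite{hnps,bachtis}. These
numerical schemes come with no bound on the remaining couplings that is uniform in the
scale.

There is a trivial way to avoid long-range couplings: keep every spin on the boundaries of
the blocks. This costs of order $L^{d-1}$ bits for a block of side $L$ in $d$ dimensions.
The question is whether a bounded amount of information per block can suffice at a critical
point.

Here we show that in two dimensions it can. We replace the RBM by a stochastic network of
depth $d$ whose hidden units select frozen configurations from a codebook. The analogue of
the KL objective can then be made exactly zero (Theorem~\ref{th:general}). For the planar
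Ising model this gives bounded plaquette interactions and bounded entropy at every scale
(Theorem~\ref{th:2d}), a perfect action of strictly finite range
(Theorem~\ref{th:perfect}), and the optimal trade-off between the number of states and the
error (Theorem~\ref{th:rate}). To our knowledge these statements are new. The proofs use
soft covering and mixture decompositions from information
theory~\cite{wyner,cuff,kumar}, the Ding-Song-Sun inequality~\cite{dss}, and planar
crossing estimates~\cite{dhn}. Appendix~\ref{app:compare} describes the closest earlier
work. All results are analytical.

\section{Parametrization of the Weight Factors}\label{sec:param}

Let $H$ be a translation-invariant nearest-neighbor Hamiltonian on $\mathbb Z^d$, $d\ge2$,
with finitely many spin values and Boltzmann weight $e^{H}$. We work on tori made of cubic
blocks of side $L\ge8\cdot10^d$, with at least three blocks in each direction. Distances
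are in the maximum norm. Weight factors $P(\mu|\sigma)$ define $H'$ by
\begin{equation}
e^{H'(\mu)}=\sum_\sigma P(\mu|\sigma)e^{H(\sigma)},\qquad \sum_\mu P(\mu|\sigma)=1 .
\label{eq:rg}
\end{equation}
The second equation is the trace condition. The \emph{inverse} of the transformation is the
posterior $P(\sigma|\mu)$. We call a random map \emph{local} if its output at any point is
a function of the input and of independent random numbers within distance $C_dL$ of that
point. Here $C_d$ denotes a constant that depends only on $d$.

\subsection{Cores and shells}

The hyperplanes $x_i\in L\mathbb Z$ cut space into closed cubes. By a \emph{face} we mean
a closed face of one of these cubes, of dimension $s\in\{0,\dots,d-1\}$. In two dimensions
the faces are the vertices and edges of the coarse lattice. Their union is the
\emph{skeleton}.

Put $b_s=10^{-s}L$ and $w=\lfloor b_d\rfloor$. A face $f$ of dimension $s$ is a product of
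points $jL$ and intervals $[jL,(j+1)L]$. Replace each point by $[jL-b_{s+1},jL+b_{s+1}]$
and each interval by $[jL+b_s,(j+1)L-b_s]$. The lattice sites in the resulting box form the
\emph{core} of $f$. The \emph{shell} $S_j$ consists of the sites at distance $j$ from the
core. The \emph{domain} $D_f$ consists of the sites at distance at most $w$. We call $S_w$
its rim and the rest its interior. Appendix~\ref{app:mixing} verifies two facts.
\begin{itemize}
\item[(G1)] The cores cover the skeleton.
\item[(G2)] If $\dim f'\le\dim f$, then $D_{f'}$ meets $D_f$ only when $f'\subseteq f$.
Likewise, $D_{f'}$ meets a closed cube only when $f'$ is a face of that cube.
\end{itemize}
In particular, distinct faces of equal dimension have disjoint domains.

A \emph{pinning} $\xi$ prescribes the spins on some set of sites. Let $P^\xi$ be the Gibbs
measure on $D_f$ with free boundary, conditioned on $\xi$. Under $P^\xi$ the shell
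configurations $X_1,\dots,X_w$ form a Markov chain. For $1\le r<w$, let $T(r)$ be the
smallest number such that
\begin{equation}
\frac{P^\xi(X_{j+r}=y\,|\,X_j=x)}{P^\xi(X_{j+r}=y\,|\,X_j=x')}\le e^{T(r)}
\label{eq:T}
\end{equation}
for all faces, all pinnings, all $j$, and all $x,x',y$ compatible with $\xi$. By the Markov
property $T(r)$ is nonincreasing. We write $T_*=T(\lceil w/2\rceil)$. We also let $T(0)$ be
the logarithm of the largest number of configurations of a shell.

\subsection{Codebooks and the optimal criterion}

A \emph{schedule} consists of integers $r_k\ge0$ and numbers $t_k$, for $k\ge1$, with
\begin{equation}
\sum_k r_k\le w/8,\qquad t_k\ge\max\{1,T(r_k)\}.
\label{eq:schedule}
\end{equation}
Set $\theta_k=e^{-t_k}$, $m_k=\lceil e^{5t_k}\rceil$ and $j_k=1+2\sum_{l<k}r_l\le w/2$. A
\emph{label} of level $k$ is a pair $a=(k,i)$ with $1\le i\le m_k$. Its prior probability is
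\begin{equation}
p_a=\theta_1\cdots\theta_{k-1}\,(1-\theta_k)/m_k .
\label{eq:prior}
\end{equation}
These numbers sum to one, and
\begin{equation}
-\ln p_a\le t_1+\dots+t_{k-1}+5t_k+2 .
\label{eq:length}
\end{equation}

Given $f$ and $\xi$, a \emph{codebook} assigns to each label $a$ of level $k$ a
configuration $\zeta_a$ of $S_{j_k}$ compatible with $\xi$. Let $\xi_a$ be the pinning
obtained from $\xi$ by fixing $S_{j_k}$ to $\zeta_a$ and setting all free sites inside that
shell to a fixed reference value. Thus $\xi_a$ freezes the whole core and adds no pins on
the rim.

The codebook entries are the variational parameters. We require that the mixture they
generate reproduce the distribution of the rim configuration $y$:
\begin{equation}
P^\xi(y)=\sum_a p_a\,P^{\xi_a}(y)\quad\text{for all }y .
\label{eq:criterion}
\end{equation}
In other words, the KL divergence between the two sides must vanish.

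\subsection{The transformation}

Suppose that a codebook satisfying Eq.~\eqref{eq:criterion} has been fixed for every face
and pinning, with the same choice for translates. Start from $\sigma^{(0)}=\sigma$ and no
pins. For $s=0,\dots,d-1$, obtain $\sigma^{(s+1)}$ from $\sigma^{(s)}$ by performing the
following steps independently at each face $f$ of dimension $s$.
\begin{enumerate}
\item Read the pins $\xi$ present in $D_f$ and the rim spins $y$. Draw the label $\mu_f=a$
with probability
\begin{equation}
p_a\,P^{\xi_a}(y)/P^\xi(y).
\label{eq:draw}
\end{equation}
\item Replace $\xi$ by $\xi_a$ and redraw the interior of $D_f$ from $P^{\xi_a}(\cdot|y)$.
\end{enumerate}
The block spin $\mu_z$, $z\in\mathbb Z^d$, collects the labels of the $2^d-1$ faces whose
lowest corner is $zL$. We write $\pp(\mu_z)$ for the product of their priors. The weight
factor $P(\mu|\sigma)$ is the probability that this procedure outputs $\mu$. It is local
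because there are only $d$ layers. It obeys the trace condition because, by
Eq.~\eqref{eq:criterion}, the probabilities \eqref{eq:draw} sum to one.

\section{Stochastic Construction of the Codebooks}

A finite sample satisfies Eq.~\eqref{eq:criterion} only approximately. We give the sample
slightly less than full weight, so that the residual is itself a probability distribution.
We then sample the residual on a larger shell and repeat.

\begin{lemma}\label{lem:code}
For every schedule, face and pinning, there is a codebook satisfying
Eq.~\eqref{eq:criterion}.
\end{lemma}

\begin{proof}
We construct probability distributions $\nu_k$ on the configurations of $S_{j_k}$, starting
with the law $\nu_1$ of $X_1$. Fix $k$ and drop it from $r_k,\theta_k,m_k,\nu_k$. Let $P$
and $P'$ be the transition matrices of the chain from $j_k$ to $j_k+r$, and from $j_k+r$ to
$j_{k+1}$. We seek $m$ configurations whose empirical distribution $\hat\nu$ satisfies
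\begin{equation}
(1-\theta)\,\hat\nu PP'\le\nu PP'\quad\text{pointwise}.
\label{eq:dom}
\end{equation}

Suppose $r\ge1$ and write $T=T(r)$. Draw the $m$ configurations independently from $\nu$.
Equation~\eqref{eq:T} gives $P(x,y)\le e^T\nu P(y)$, so the variance of $\hat\nu P(y)$ is
at most $e^T[\nu P(y)]^2/m$. Summing the standard deviations over $y$ gives
\[
\mathbb E\,\|\hat\nu P-\nu P\|_1\le e^{T/2}m^{-1/2}.
\]
Fix a sample for which the norm is at most this bound. Equation~\eqref{eq:T} also gives
$P'(y,y')\le e^T\nu PP'(y')$. Hence, for every $y'$,
\[
\frac{|\hat\nu PP'(y')-\nu PP'(y')|}{\nu PP'(y')}\le e^{3T/2}m^{-1/2}\le\theta ,
\]
because $m\ge e^{3T}\theta^{-2}$. This implies Eq.~\eqref{eq:dom}.

If $r=0$, then $P$ and $P'$ are identity matrices. We have
\[
\sum_x\Big\lfloor\frac{m\nu(x)}{1-\theta}\Big\rfloor\ge m+m\theta-e^{T(0)}\ge m .
\]
We can therefore list $m$ configurations with each $x$ appearing at most
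$m\nu(x)/(1-\theta)$ times. This is Eq.~\eqref{eq:dom} again.

In both cases, take the chosen configurations as the entries of level $k$. Define the
probability distribution $\nu_{k+1}$ by
\[
\nu_kPP'=(1-\theta_k)\,\hat\nu PP'+\theta_k\,\nu_{k+1}.
\]
Propagate these identities to the rim and iterate. After $k$ levels the residual has mass
$\theta_1\cdots\theta_k\le e^{-k}$. Therefore
$P^\xi(y)=\sum_ap_aP^\xi(y|X_{j_k}=\zeta_a)$, where $k$ is the level of $a$. By the Markov
property the conditional probability equals $P^{\xi_a}(y)$.
\end{proof}

\begin{theorem}\label{th:general}
For every schedule, the transformation of Sec.~\ref{sec:param} is local, obeys the trace
condition, and has a local inverse. Its renormalized Hamiltonian is exactly
\begin{equation}
H'(\mu)=\sum_z\Big[H_0+\ln\pp(\mu_z)+\Phi\big(\mu_{z+\{0,1\}^d}\big)\Big].
\label{eq:plaq}
\end{equation}
The constant $H_0$ and the function $\Phi$ do not depend on the torus, and
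$\sup|\Phi|\le C_dT_*$. Given $\sigma$ and all earlier draws, the probability that
$\mu_f=a$ lies between $e^{-T_*}p_a$ and $e^{T_*}p_a$.
\end{theorem}

\begin{proof}
The last claim follows from Eqs.~\eqref{eq:T} and \eqref{eq:draw}, since $w-j_k\ge w/2$.

\emph{Range.} Let $Z^\xi(y)$ be the partition function of the interior of $D_f$ with pins
$\xi$ and rim $y$. Let $\mathcal Z^\xi$ be the normalization of $P^\xi$. The probability
\eqref{eq:draw} can be written as
\[
v_a\,Z^{\xi_a}(y)/Z^\xi(y),\qquad v_a=p_a\mathcal Z^\xi/\mathcal Z^{\xi_a},
\]
where $v_a$ does not depend on $y$. Give $\sigma$ the weight $e^{H(\sigma)}$. We claim that
the joint weight of $\sigma^{(s)}$ and the labels drawn before stage $s$ is
\begin{equation}
\Big(\prod_{\dim f<s}v_{\mu_f}\Big)\,e^{H(\sigma^{(s)})}\,
\mathbf 1\{\sigma^{(s)}\text{ obeys all pins}\}.
\label{eq:joint}
\end{equation}
This holds for $s=0$. At stage $s$ the domains are disjoint. Summing over the old interior
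of a domain produces $Z^\xi(y)$. Drawing the label turns this into $v_aZ^{\xi_a}(y)$.
Redrawing the interior replaces $Z^{\xi_a}(y)$ by the Boltzmann weight of the new interior
subject to $\xi_a$. This proves Eq.~\eqref{eq:joint} for $s+1$.

Summing Eq.~\eqref{eq:joint} over $\sigma^{(d)}$ gives $e^{H'(\mu)}$. By (G2) and
induction, $v_{\mu_f}$ and the pins added at $f$ depend only on the labels of $f$ and its
subfaces. By (G1) the whole skeleton ends up pinned, so the sum over $\sigma^{(d)}$
factorizes over the cubes. By (G2) each factor depends only on the labels of the faces of
its cube. Hence $H'=\sum_z\ln\pp(\mu_z)+G$ with
$G=\sum_z\Psi(\mu_{z+\{0,1\}^d})$, where $\Psi$ is finite and independent of the torus.

\emph{Bound on the interaction.} On the torus with three blocks per side, the bound on the
label probabilities shows that $G$ oscillates by at most $2(2^d-1)3^dT_*$. Fix a reference
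value of the block spin. Let $\mu^B$ agree with $\mu$ on $B$ and take the reference value
elsewhere. For a nonempty set $A$ contained in a unit cube of the block lattice, put
\[
U_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}G(\mu^B).
\]
M\"obius inversion of each $\Psi$ gives $G=G(\mu^\emptyset)+\sum_AU_A$. Only cubes
containing $A$ contribute to $U_A$, so $U_A$ is the same on every torus. Evaluating it on
the smallest torus gives $|U_A|\le C_dT_*$. Sharing each $U_A$ equally among the cubes that
contain $A$ defines $\Phi$.

\emph{Inverse.} By Eq.~\eqref{eq:joint}, given $\mu$ the spins $\sigma^{(d)}$ can be drawn
independently in each cube. Now condition on the labels drawn before stage $s$ and on
$\sigma^{(s)}$ outside the interiors of the stage-$s$ domains. These interiors are then
independent with laws $P^\xi(\cdot|y)$, and no later draw depends on them. So the posterior
of $\sigma^{(s)}$ is obtained from $\sigma^{(s+1)}$ by redrawing each interior with the old
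pins $\xi$. Altogether $P(\sigma|\mu)$ consists of $d+1$ layers of operations of range
$O(L)$.
\end{proof}

The construction also defines an RG flow. Applying the inverse at scale $L$ and then the
transformation at scale $2L$ gives a weight factor from one block lattice to the next. It
has bounded range in block units, obeys the trace condition, and maps $H'_L$ exactly to
$H'_{2L}$. The form \eqref{eq:plaq} therefore holds at every step.

\section{Two-Dimensional Ising Model}

We now take $H=K\sum_{\langle ij\rangle}\sigma_i\sigma_j+h\sum_i\sigma_i$ with
$0\le K\le K_c$ and arbitrary $h$. Let $\Lambda_\rho=[-\rho,\rho]^d\cap\mathbb Z^d$. Let
$\phi^1_\Lambda$ be the critical zero-field Fortuin-Kasteleyn (FK) measure on $\Lambda$
with wired boundary, and define
\[
u(\rho)=-\ln\phi^1_{\Lambda_{2\rho}}(\Lambda_\rho\nc\partial\Lambda_{2\rho}).
\]
Appendix~\ref{app:mixing} shows that in every dimension, uniformly in $K\le K_c$ and $h$,
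\begin{equation}
\begin{aligned}
T(r)&\le C_d\,L^{d-1} &&(r\ge0),\\
T(r)&\le C_d\,(L/r)^{d-1}u(\lfloor r/6\rfloor) &&(r\ge6).
\end{aligned}
\label{eq:Tbound}
\end{equation}
For $d=2$, Duminil-Copin, Hongler and Nolin prove that the crossing probability of a
rectangle of fixed shape stays away from $0$ and $1$, uniformly in its size and boundary
condition~\cite{dhn}. Together with the FKG inequality this gives
$\sup_\rho u(\rho)<\infty$. Hence $T(r)\le CL/\max\{r,1\}$ and $T_*\le C$.

It follows that there is an absolute constant $\tau\ge1$ with the following property. For
any $\delta_k>0$ with $\sum_k\delta_k\le1$, the choice
\begin{equation}
r_k=\lfloor\delta_kw/8\rfloor,\qquad t_k=\tau/\delta_k
\label{eq:2dschedule}
\end{equation}
is a schedule. Its prior does not depend on $L$, $K$ or $h$.

\begin{theorem}\label{th:2d}
There are a distribution $\pp$ on a countable set and a constant $C$ such that the
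following holds for all $K\in[0,K_c]$, all $h$ and all $L\ge800$. The planar Ising model
has a local RG transformation, with a local inverse, whose renormalized Hamiltonian has the
plaquette form \eqref{eq:plaq} with $|\Phi|\le C$. The entropy of a block spin is at most
$C$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:general} with $\delta_k=1/(2k^2)$. Level $k$ has prior mass at most
$e^{-(k-1)}$, and Eq.~\eqref{eq:length} gives $-\ln p_a=O(k^3)$. So $p$ has finite entropy
$S(p)$. A block spin consists of three labels, and its entropy is at most
$\mathbb E[-\ln\pp(\mu_z)]\le3e^{T_*}S(p)$.
\end{proof}

\subsection{Critical exponents and a perfect action}

Set $K=K_c$ and $h=0$. A plaquette model on a ring of $n$ blocks has a row-to-row transfer
operator on $L^2(\pp^{\otimes n})$. Its kernel is the product of the $n$ plaquette weights
between two rows. Let $\Delta=0,\frac18,1,\frac98,\dots$ run over the scaling dimensions of
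the Ising conformal field theory (CFT), with multiplicity, and put
\[
Z_{\rm CFT}(\varrho)=\sum_\Delta e^{-2\pi\varrho(\Delta-1/24)} .
\]

\begin{theorem}\label{th:perfect}
(a) For $n\ge3$, the nonzero eigenvalues of the transfer operator of $H'$ are exactly the
$L$th powers of those of the Ising transfer matrix on $nL$ sites.

(b) There is a bounded plaquette interaction $\Phi_*$, a subsequential limit of the
renormalized interactions up to additive constants, such that on every $n\times M$ torus
with $n,M\ge3$,
\begin{equation}
\sum_\mu\prod_z\pp(\mu_z)\,e^{\Phi_*(\mu_{z+\{0,1\}^2})}=Z_{\rm CFT}(M/n).
\label{eq:perfect}
\end{equation}
Its transfer operator has nonzero spectrum $\{e^{-2\pi(\Delta-1/24)/n}\}$.
\end{theorem}

\begin{proof}
The kernel is bounded, so the transfer operator is Hilbert-Schmidt. By Lidskii's theorem
its eigenvalues $\lambda_i$ satisfy $\sum_i\lambda_i^M=Z'_{n\times M}$ for $M\ge3$. These
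power sums determine the nonzero eigenvalues and their multiplicities, through the poles
and residues of $\sum_i\lambda_i^3/(1-s\lambda_i)$ as a function of $s$. The trace
condition gives $Z'_{n\times M}=Z_{nL\times ML}$, which proves (a).

Ferdinand and Fisher show that $Z_{nL\times ML}\,e^{-nML^2F}\to Z_{\rm CFT}(M/n)$, where
$F$ is the bulk value of $\ln Z$ per site~\cite{ff,fms}. Taking $n=M=3$ and using
$|\Phi|\le C$ shows that $H_0-L^2F$ is bounded in $L$. The functions $\Phi+H_0-L^2F$ are
thus uniformly bounded on a countable set. A subsequence converges pointwise to some
$\Phi_*$, and dominated convergence gives Eq.~\eqref{eq:perfect}. The spectrum follows from
the power sums as before.
\end{proof}

Let $\lambda_0>\lambda_1>\lambda_2$ be the leading eigenvalues for $\Phi_*$. The usual
finite-size formulas~\cite{cardy} give
\[
y_h=2-\frac n{2\pi}\ln\frac{\lambda_0}{\lambda_1}=\frac{15}8,\qquad
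y_t=2-\frac n{2\pi}\ln\frac{\lambda_0}{\lambda_2}=1,
\]
already on a ring of three block spins. The values are of course inherited from the exact
solution. The theorem shows that a strictly finite-range coarse model reproduces them, and
every other scaling dimension, with no lattice correction.

\subsection{Finitely many states}

\begin{theorem}\label{th:rate}
(a) For every $m\ge2$, the schedule can be chosen independently of $L$ so that some set
$\mathcal A$ of at most $m$ block-spin values satisfies
$P(\mu_z\notin\mathcal A\,|\,\sigma)\le Ce^{-c(\ln m)^2}$ for all $\sigma$.

(b) Let $K=K_c$ and $h=0$, and fix $n\ge3$ and $R\ge1$. Consider any RG transformation,
defined on the $n\times M$ tori of blocks for all large $M$, whose renormalized
interactions have diameter at most $R$ blocks and whose inverse is local with radius $R$
blocks. Suppose that each block spin lies in some set of $m$ values with probability at
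least $1-\varepsilon$, where $2\le m\le2^{(L-1)/(2R)}$. Then
$\varepsilon\ge c\,e^{-C(\ln m)^2}$, with $c,C>0$ depending only on $n$ and $R$.
\end{theorem}

\begin{proof}
For (a), take $\delta_k=1/(2k_0)$ for $k\le k_0$ and $\delta_k=2^{k_0-k-1}$ for $k>k_0$.
Let $\mathcal A$ consist of the triples of labels of level at most $k_0$. Then
$|\mathcal A|\le(k_0\lceil e^{10\tau k_0}\rceil)^3$. Given all earlier draws, a label has
higher level with probability at most $\varepsilon_0=e^{T_*-2\tau k_0^2}$. Choose $k_0$ to
be a small multiple of $\ln m$; bounded $m$ is absorbed in $C$. Part (b) is proved in
Appendix~\ref{app:lower}.
\end{proof}

Part (a) bounds the objective used in Ref.~\cite{ck}. Restrict the plaquette model to
$\mathcal A$ and apply the inverse. On $N$ blocks the resulting spin distribution $Q$ is
proportional to $e^{H(\sigma)}P(\text{all }\mu_z\in\mathcal A\,|\,\sigma)$. For large $m$
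we have $\varepsilon_0\le1/2$, and the last factor lies in $[(1-\varepsilon_0)^{3N},1]$.
Therefore
\[
\frac1N\,D_{\rm KL}\big(e^H/Z\,\|\,Q\big)\le6\varepsilon_0\le Ce^{-c(\ln m)^2},
\]
uniformly in $L$. Part (b) with $\varepsilon=0$ shows that Theorem~\ref{th:2d} cannot hold
with binary block spins, or with any alphabet of bounded size. The entropy can stay bounded
as $L$ grows, but the number of states cannot.

\section{Three-Dimensional Ising Model}

Theorem~\ref{th:general} applies unchanged in three dimensions. Only the bound on $T$ is
weaker.

\begin{theorem}\label{th:3d}
For $d=3$, $K\in[0,K_c]$ and any $h$, there is a local RG transformation, with a local
inverse, whose interactions are confined to unit cubes as in Eq.~\eqref{eq:plaq}. Both
$\sup|\Phi|$ and the entropy of a block spin are at most $L^{3/2+o(1)}$. If
$\sup_\rho u(\rho)<\infty$ in three dimensions, both can be bounded independently of $L$.
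\end{theorem}

\begin{proof}
Let $\alpha(\rho)=\phi^1_{\Lambda_\rho}(0\leftrightarrow\partial\Lambda_\rho)$. The annulus
is not crossed if no site of $\partial\Lambda_\rho$ is connected to distance $\rho$. By FKG
and comparison of boundary conditions,
\[
u(\rho)\le-|\partial\Lambda_\rho|\ln[1-\alpha(\rho)]\le C\rho^2\alpha(\rho).
\]
Li, Mei and Xia prove $\alpha(\rho)\le\rho^{-1/2+o(1)}$ (Theorem~1.1 of Ref.~\cite{lmx});
the first polynomial bound is due to Pei~\cite{pei}. With $r_1=\lfloor w/8\rfloor$,
Eq.~\eqref{eq:Tbound} gives $T_*\le T(r_1)\le L^{3/2+o(1)}$.

Take $t_1=T(r_1)+3\ln L$, and take $r_k=0$ and $t_k=T(0)$ for $k\ge2$. A label has level
$k\ge2$ with probability at most $e^{T_*}\theta_1e^{-(k-2)}\le L^{-3}e^{-(k-2)}$, and then
$-\ln p_a\le CkL^2$ by Eq.~\eqref{eq:length}. The entropy of a label is thus at most
$\mathbb E[-\ln p_a]\le5t_1+O(1)$.

If $u$ is bounded, use Eq.~\eqref{eq:2dschedule} with $t_k=\tau/\delta_k^2$ and repeat the
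proof of Theorem~\ref{th:2d}.
\end{proof}

The unconditional bound is below the area law $L^2$ by a power of $L$. Boundedness of $u$
is what hyperscaling suggests, but we do not prove it.

\section{Real-Space Mutual Information}

Let $\mathcal V$ denote the spins in any region. Let $\mathcal H$ denote the block spins
that the inverse reads in order to produce $\mathcal V$. These lie within distance $C_dL$
of the region. Let $\mathcal E$ denote the spins at distance greater than $2C_dL$ from it.

Given $\mu$, the inverse produces $\mathcal V$ and $\mathcal E$ from disjoint sets of random
numbers. Moreover, $\mathcal V$ depends on $\mu$ only through $\mathcal H$. Thus
$\mathcal V$, $\mathcal H$, $\mathcal E$ form a Markov chain, and
\begin{equation}
I(\mathcal V;\mathcal E\,|\,\mathcal H)=0,\qquad
I(\mathcal V;\mathcal E)\le I(\mathcal H;\mathcal E)\le I(\mathcal V^+;\mathcal E).
\label{eq:rsmi}
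\end{equation}
Here $\mathcal V^+$ denotes the spins that the weight factor reads to produce $\mathcal H$.
Both inequalities are instances of data processing.

The block spins therefore retain everything that the region says about its environment.
This is the full-information condition of Ref.~\cite{lengg}, adapted to overlapping
filters. It holds on lattices of any size. In two dimensions, when the region is one block,
the entropy of $\mathcal H$ is bounded independently of $L$.

The same independence preserves correlation functions. For a local observable $O$, the
function $O'(\mu)=\mathbb E[O|\mu]$ is local. If the supports of $O_1,\dots,O_k$ are more
than $2C_dL$ apart, then
$\langle O_1\cdots O_k\rangle_H=\langle O'_1\cdots O'_k\rangle_{H'}$ exactly.

\section{Conclusions}

Long-range couplings are not an unavoidable result of real-space renormalization. For the
critical planar Ising model they can be eliminated at every scale with a bounded number of
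bits per block on average, while the partition function and all long-distance correlations
are preserved exactly. The price is a block spin with an unbounded number of rarely used
states, and Theorem~\ref{th:rate} shows that this price is necessary.

The result has several limitations. The weight factor depends on the Hamiltonian, is not a
single RBM, and does not factorize over blocks. We prove that it exists but give no
efficient training algorithm, and our constants are large. The limit $\Phi_*$ is taken
along a subsequence, and we do not show that it is a fixed point of one RG map. In three
dimensions, bounded entropy remains conditional. Since Theorem~\ref{th:general} does not
use ferromagnetism, a scale-invariant bound on $T$ would extend the result to other
critical models.

\appendix

\section{Geometry and the Mixing Bound}\label{app:mixing}

\subsection{Proof of (G1) and (G2)}

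For a site of the skeleton, order the distances of its coordinates to $L\mathbb Z$ as
$\rho_1\ge\dots\ge\rho_d=0$. Let $s\ge0$ be the smallest index with
$\rho_{s+1}\le b_{s+1}$. The first $s$ distances then exceed $b_s$. So the site lies in the
core of a face extending in those $s$ directions, which proves (G1).

For (G2), let $s'=\dim f'\le s=\dim f$ and $f'\not\subseteq f$. On some coordinate axis the
projection of $f'$ is not contained in that of $f$. Suppose first that it is an interval.
Then $D_{f'}$ projects into this interval at distance at least $b_{s'}-w\ge0.9\,b_{s'}$
from its ends, whereas $D_f$ enters it by at most $b_{s+1}+w\le0.2\,b_{s'}$. Suppose
instead that it is a point. Then the two projections are at least $L$ apart, and each
domain extends its projection by at most $L/5$. In both cases the domains are disjoint. The
same argument applies with a closed cube in place of $f$ and $D_f$.

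\subsection{Proof of Eq.~\eqref{eq:Tbound}}

We use Theorem~1.1 of Ding, Song and Sun~\cite{dss} in the following form. In a finite
Ising ferromagnet with arbitrary fields and pins, the difference
$\langle\sigma_o\rangle_{\sigma_{o'}=+}-\langle\sigma_o\rangle_{\sigma_{o'}=-}$ is at most
its value with no fields and no pins. A comparison of the following kind also appears in
Ref.~\cite{buffered}; we include a derivation. For standard properties of FK measures see
Ref.~\cite{grimmett}.

\begin{lemma}\label{lem:cross}
Consider an Ising ferromagnet on a finite graph, with arbitrary fields and pins. Let $A$ and
$B$ be disjoint sets of sites, and let $P(x,y)$ be the joint law of their spins. Let $\phi$
be the zero-field FK measure on the graph with $A\cup B$ wired. For all configurations
compatible with the pins,
\[
\frac{P(x,y)P(x',y')}{P(x,y')P(x',y)}\le\phi(A\nc B)^{-4}.
\]
\end{lemma}

\begin{proof}
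Removing the pinned sites from $A$ and $B$ can only increase $\phi(A\nc B)$, so assume that
they contain none. Let $\Gamma(x,x';y,y')$ be the logarithm of the left side, and put
$\Gamma_*=\Gamma(+,-;+,-)$.

By FKG, the mixed second difference of $\ln P$ in one spin of $A$ and one spin of $B$ is
nonnegative. Raising the spins one at a time therefore gives
$0\le\Gamma(x,-;y,-)\le\Gamma_*$. A general $\Gamma$ is a combination of four such terms,
two with each sign. Hence $\Gamma\le2\Gamma_*$.

Contract $A$ to a site $o$ and $B$ to a site $o'$. Summing over all other spins gives an
effective coupling $J$ between them, with $\Gamma_*=4J$. Add a field at $o$ that cancels
its effective field. Then $\langle\sigma_o\rangle_{\sigma_{o'}=\pm}=\pm\tanh J$, and the
Ding-Song-Sun inequality gives $J\le J_0$. Here $J_0$ is the effective coupling without
fields or pins. The FK expansion gives $e^{-2J_0}=\phi(A\nc B)$. Thus
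$\Gamma\le8J_0=-4\ln\phi(A\nc B)$.
\end{proof}

Apply the lemma to $A=S_j$ and $B=S_{j+r}$ in $D_f$. Clearing the denominator and summing
over $y'$ shows that the ratio in Eq.~\eqref{eq:T} is at most $\phi(A\nc B)^{-4}$.

Every edge is closed with conditional probability at least $e^{-2K_c}$. Closing all edges
between $S_j$ and $S_{j+1}$ gives the first line of Eq.~\eqref{eq:Tbound}; the case $r=0$
is a count of configurations.

For $r\ge6$, put $\rho=\lfloor r/6\rfloor$. Cover the middle shell
$S_{j+\lfloor r/2\rfloor}$ by at most $C_d(L/r)^{d-1}$ translates of $\Lambda_\rho$
centered on it. The concentric translates of $\Lambda_{2\rho}$ lie strictly between $A$ and
$B$. An open path from $A$ to $B$ must cross one of the resulting annuli. By monotonicity
in $K$ and in the boundary condition, each annulus is uncrossed with probability at least
$e^{-u(\rho)}$. These events are decreasing, so FKG bounds the probability of their
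intersection below by the product. This gives the second line.

\section{Lower Bound on the Truncation Error}\label{app:lower}

We prove Theorem~\ref{th:rate}(b). Let $X$ and $Y$ be two rows of $N=nL$ spins at vertical
distance $\ell=(3R+1)L$. For large $M$ there are two bands, each of $R$ rows of blocks, that
separate the blocks within distance $R$ of $X$ from those within distance $R$ of $Y$. The
bands contain $N_B=2Rn$ blocks.

Given the block spins on the bands, the block spins on the two sides are independent,
because the interactions have diameter at most $R$. By locality of the inverse, $X$ and $Y$
are then independent too. Hence their joint law splits into nonnegative parts, $P=P_1+P_2$.
The matrix $P_1$ collects the configurations in which every band spin takes one of its $m$
likely values, and it has rank at most $m^{N_B}$. The remainder $P_2$ has total mass at most
$N_B\varepsilon$.

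Apply Lemma~\ref{lem:cross} to the two rows. Separate them by $O(n)$ annuli of size
comparable to $L$, as in Appendix~\ref{app:mixing}. Summing over $x'$ and $y'$ gives
$P(x,y)\le\kappa P(x)P(y)$ with $\kappa=e^{Cn}$. Therefore
\[
\sum_{x,y}\frac{P_2(x,y)^2}{P(x)P(y)}\le\kappa N_B\varepsilon .
\]
The matrix $W(x,y)=P(x,y)/\sqrt{P(x)P(y)}$ is thus within Hilbert-Schmidt distance
$\sqrt{\kappa N_B\varepsilon}$ of a matrix of rank at most $m^{N_B}$. Its singular value
number $m^{N_B}+1$ is at most this distance.

As $M\to\infty$, $W$ tends to $(V/\|V\|)^\ell$, where $V$ is the symmetric Ising transfer
matrix. By Kaufman's solution~\cite{kaufman}, the eigenvalues of $V/\|V\|$ at $K_c$ include
$\exp(-\sum_{q\in I}\gamma_q)$ for every subset $I$ of even size of
$\{(2j-1)\pi/N:1\le j\le N\}$. Here $\cosh\gamma_q=2-\cos q$, so $\gamma_q\le q$.

Put $j_*=\lfloor N_B\log_2m\rfloor+2$. The assumption on $m$ gives $j_*\le N$. The first
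$j_*$ momenta have $2^{j_*-1}>m^{N_B}$ even subsets, and each has
$\sum_q\gamma_q\le\pi j_*^2/N$. Consequently
\[
\kappa N_B\,\varepsilon\ge e^{-2\pi j_*^2\ell/N}=e^{-2\pi(3R+1)j_*^2/n},
\]
which is the claimed bound.

\section{Comparison with Other Schemes}\label{app:compare}

\subsection{RBM and mutual-information schemes}

From Ref.~\cite{ck} we take the idea of using the conditional distribution of a generative
model as the weight factor. The RBM there is binary, is trained from samples alone, and is
cheap to evaluate. Our network has none of these advantages. In exchange, its marginal is
exact, and the locality and information retention observed in Ref.~\cite{ck} become
theorems at all scales. Reference~\cite{lengg} derives finite range from full information
retention. We construct a transformation that has both properties, with bounded entropy.

\subsection{Reversible and tensor-network schemes}

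Sang, Zou and Hsieh define an ideal RG as a sequence of locally reversible
channels~\cite{sang}. Our flow is an exact example at a classical critical point. Treating
the faces of a cell complex in turn resembles the preparation of Gibbs states by Brand\~ao
and Kastoryano~\cite{bk}, which is approximate and assumes a finite correlation length.

Tensor network renormalization~\cite{tnr} and its nonnegative version~\cite{tnrplus} keep
the interactions local by numerical truncation. State sums for rational CFTs, with
infinitely many states per link, have been built from conformal boundary conditions on small
holes~\cite{brehm,cheng}. Their weights are not required to be positive, and they do not
arise from a stochastic blocking of a lattice model. The interaction $\Phi_*$ is bounded,
has positive weights, and is a limit of such blockings.

\subsection{Exact simulation}

Approximating a mixture by a random codebook is Wyner's soft
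covering~\cite{wyner,cuff}. Making a simulation exact by splitting off a residual is the
mixture decomposition used for exact common information~\cite{kumar,yutan}.
Reference~\cite{buffered} approximates conditional laws of the critical Ising model in total
variation by finitely many barriers. The additional step in Lemma~\ref{lem:code} is to move
outward by summable distances between levels. This makes the decomposition exact, with a
prior independent of $L$, while every component remains a frozen configuration. Frozen
components are what allow the next layer to act locally and the final sum to factorize.

\end{document}
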